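\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}_{\C\PP^1}(-1)}
\newcommand{\I}{\sqrt{-1}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
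\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[A short construction of Cayley fibrations]{A short construction of the Cayley fibrations in the Bryant--Salamon Spin(7) manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Trinca's theorems on the $\SU(2)$-invariant Cayley fibrations of the Bryant--Salamon $\Spin(7)$ manifolds and of their asymptotic cone. Along a suitable real $2$-plane in $\HH^2$, the Cayley condition says that a product of four explicit complex numbers is real. For one action this is a linear ODE, and for the other it is a planar Lotka--Volterra system. The parametrizing spaces and the topology, singularities and asymptotic cones of the fibres all follow from these two equations.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Spin(7)$ entered Riemannian geometry in 1955, as an exceptional case in Berger's list of possible holonomy groups \cite{Ber55}. The first complete metrics with this holonomy are due to Bryant and Salamon \cite{BS89}. They live on the negative spinor bundle of $S^4$, and they are asymptotic to a cone over $S^7$. The natural submanifolds of such a space are the Cayley $4$-folds of Harvey and Lawson \cite{HL82}, and the analogy with the SYZ conjecture \cite{SYZ96} suggests looking for fibrations by them.

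Explicit examples usually come from symmetry or from a bundle structure. Lotay \cite{Lot07} studied $\SU(2)$-invariant Cayley submanifolds of $\R^8$, Karigiannis and Min-Oo \cite{KM05} found Cayley subbundles of the spinor bundle, and Kawai \cite{Kaw15} studied the links of homogeneous Cayley cones in its asymptotic cone. Karigiannis and Lotay \cite{KL21} fibred the Bryant--Salamon $\mathrm{G}_2$ manifolds by invariant coassociative submanifolds. Trinca \cite{Tri21} then treated the $\Spin(7)$ case. His main theorems describe the Cayley fibrations invariant under the lifts of
\[
\SO(3)\times\Id_2\subset\SO(5)\qquad\text{and}\qquad\Sp(1)\times\Id_1\subset\SO(5),
\]
both on the complete manifolds and on the cone. For each action, he constructs adapted coframes and evaluates the $\Lambda^2_7$-valued form of \cite{KM05} on a general invariant $4$-fold. After a long computation this gives seven ODEs in five unknowns, which he then reduces.

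The purpose of this note is to prove those theorems without that computation. Off the zero section the spinor bundle is $\HH^2\setminus\{0\}$, and both actions are linear. Our main observation is that, along the plane $\R\oplus\R i\subset\HH^2$, the plane itself and the three generators of either action lie in the four coordinate lines of a copy of $\C^4$ adapted to the Cayley form. The Cayley condition is then a single equation on a phase.

\subsection*{Summary of results and organization of the paper}
Section~\ref{sec:prelim} contains the definitions and two elementary lemmas. In Section~\ref{sec:BS} we describe the Bryant--Salamon manifolds and find the Cayley condition for both actions at once. Section~\ref{sec:A} treats $\SO(3)\times\Id_2$ (Theorems~\ref{thm:Ag} and~\ref{thm:Ac}), and Section~\ref{sec:B} treats $\Sp(1)\times\Id_1$ (Theorems~\ref{thm:Bg} and~\ref{thm:Bc}). These are the four main theorems of \cite{Tri21}, and no result of that paper is used in their proof. In both cases the product of the two coordinates of the plane is a global parameter on the solution curves, which produces the projection map and its base. Where the action degenerates, we give explicit charts for the fibres.

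One phrase of the original statements needs care. From the smoothness and disjointness of the fibres in the cone, \cite{Tri21} concludes that they form a fibration in the usual sense. We prove that they are the leaves of a smooth foliation, and the fibres of a bundle on a dense open set. The stronger reading, that they are the fibres of a continuous map on the whole cone, is false: see Remarks~\ref{rmk:A} and~\ref{rmk:B}.

Besides the statements, we take from \cite{Tri21} the first integral \eqref{eq:F} and the idea of dividing the phase plane of Section~\ref{sec:B} along its nullclines, which are straight lines in our variables. The phase condition is modelled on the $\SO(n)$-invariant special Lagrangians of \cite[Section III.3]{HL82}. The quaternionic description of the spinor bundle is classical.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spin(7) manifolds}
A $\Spin(7)$ manifold is an $8$-manifold with a closed $4$-form $\Phi$ which is pointwise equivalent to
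\[
\Phi_{\R^8}=dx_{0123}+da_{0123}+\sum(dx_{0l}-dx_{mn})\wedge(da_{0l}-da_{mn}).
\]
Here $(x_0,\dots,x_3,a_0,\dots,a_3)$ are orthonormal coordinates, $dx_{mn}=dx_m\wedge dx_n$ and so on, and $(l,m,n)$ runs over the cyclic permutations of $(1,2,3)$. Setting $\zeta_m:=da_m+\I dx_m$ and collecting the monomials with four distinct indices, we get the familiar expression
\begin{equation}\label{eq:SU4}
\Phi_{\R^8}=\Re(\zeta_0\wedge\zeta_1\wedge\zeta_2\wedge\zeta_3)-\sum_{m<n}da_m\wedge dx_m\wedge da_n\wedge dx_n.
\end{equation}

\subsection{Cayley submanifolds and Cayley fibrations}
A $4$-plane, or a $4$-dimensional submanifold, is \emph{Cayley} if $\Phi$ restricts to its volume form for some orientation.

\begin{lemma}\label{lem:phase}
Let $Y_0,\dots,Y_3\in\R^8$ satisfy $\zeta_m(Y_n)=\delta_{mn}w_m$, with $w_m\in\C\setminus\{0\}$. Then they span a Cayley plane if and only if $\Im(w_0w_1w_2w_3)=0$.
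\end{lemma}
\begin{proof}
The $Y_m$ are orthogonal, so the volume they span is $|w_0w_1w_2w_3|$. By \eqref{eq:SU4}, the value of $\Phi_{\R^8}$ on them is $\Re(w_0w_1w_2w_3)$.
\end{proof}

\begin{remark}\label{rmk:fol}
Three independent vectors $X_1,X_2,X_3$ lie in exactly one Cayley plane, which is spanned by them and by the metric dual of $\Phi(\cdot,X_1,X_2,X_3)$ \cite[Section IV.1]{HL82}. Hence, wherever $\Sp(1)$ acts freely, all invariant Cayley submanifolds are tangent to one smooth distribution of rank four. If there is one through each point, the distribution is integrable and they are pieces of its leaves.
\end{remark}

The following notion is due to Karigiannis and Lotay \cite[Definition 1.2]{KL21}, and is adapted to Cayley submanifolds in \cite{Tri21}.

\begin{definition}\label{def:fib}
A \emph{Cayley fibration} of $M$ is a family of possibly singular Cayley submanifolds $N_\beta$, parametrized by a $4$-dimensional space $\B$, such that:
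\begin{itemize}
\item the $N_\beta$ cover $M$;
\item $N_\beta$ is smooth for $\beta$ in a dense open set $\B^\circ\subset\B$;
\item on a dense open set $M'\subset M$ there is a smooth locally trivial fibration $\pi$ onto a submanifold of $\B$, with $\pi^{-1}(\beta)=N_\beta\cap M'$ for all $\beta\in\B$.
\end{itemize}
\end{definition}

Both of our maps $\pi$ come from the next lemma.

\begin{lemma}\label{lem:flow}
Let $\Sp(1)$ act freely on a manifold $M'$ with quotient $\R\times V\times L$, where $V$ is $\R^d$ or $\R^d\setminus\{0\}$ and $L$ is a manifold. Write $(\tau,\bv,\bn)$ for a point of the quotient, and let $h(\tau,\bv,\bn)$ be a bounded smooth real function. Then the solutions of
\begin{equation}\label{eq:flow}
\frac{d\bv}{d\tau}=h\,\bv,\qquad\bn=\text{constant}
\end{equation}
exist for all $\tau\in\R$. Sending a point of $M'$ to the value at $\tau=0$ of the solution through its orbit defines a smooth locally trivial fibration $\pi:M'\to V\times L$ with fibre $S^3\times\R$.
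\end{lemma}
\begin{proof}
Either $\bv\equiv0$, or $\bv$ moves on a ray and $\log|\bv|$ has bounded derivative. So the flow is complete, and it gives a diffeomorphism of the quotient taking the lines $\R\times\{\beta\}$ to the solutions. It remains to note that a principal bundle over the product of $\R$ and a ball is trivial.
\end{proof}

\subsection{Riemannian conifolds}
An end of a Riemannian manifold is \emph{asymptotically conical} if it can be identified with $(R,\infty)\times\Sigma$ so that the metric differs from a cone metric $d\varrho^2+\varrho^2g_\Sigma$ by a tensor whose $j$th derivative is $O(\varrho^{\nu-j})$, for all $j\geq0$ and some $\nu<0$. A \emph{conical singularity} is defined in the same way, with $(0,\epsilon)\times\Sigma$ and $\nu>0$.

\section{Bryant--Salamon $\Spin(7)$ manifolds}\label{sec:BS}

\subsection{The negative spinor bundle of $S^4$}
We view $\HH^2$ as the space of row vectors, with scalars acting on the left and Hermitian product $z_1\bar z_1'+z_2\bar z_2'$. The space $\HH\PP^1$ of lines is identified with the unit sphere $S^4\subset\HH\oplus\R$ by
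\begin{equation}\label{eq:S4}
\HH z\longmapsto|z|^{-2}\big(2\bar z_1z_2,\ |z_2|^2-|z_1|^2\big).
\end{equation}
The spin structure of $S^4$ is the space $\Sp(2)$ of orthonormal bases $(e_1,e_2)$, with projection $(e_1,e_2)\mapsto\HH e_1$. The negative spinor bundle is the tautological bundle
\[
M=\{(\ell,z)\in\HH\PP^1\times\HH^2:z\in\ell\},
\]
and the complement of its zero section is $M_0=\HH^2\setminus\{0\}$. We put $r:=|z|$. Around the south pole $o:=(\HH(1,0),0)$ of the zero section we use the chart
\begin{equation}\label{eq:chart}
\HH^2\ni(z_1,\eta)\longmapsto\big(\HH(1,\eta),\,(z_1,z_1\eta)\big)\in M.
\end{equation}

The canonical coframe $b=b_0+b_1i+b_2j+b_3k$ of $S^4$ and the $\Im\HH$-valued connection form $\rho$ of $M$ are given on $\Sp(2)$ by
\[
de_1=-\rho\,e_1+\tfrac12\bar b\,e_2.
\]
The factor $\frac12$ matches the factor $2$ in \eqref{eq:S4}. The curvature is $d\rho+\rho\wedge\rho=\frac14\bar b\wedge b$, whose components are the anti-self-dual forms $\frac12(b_0\wedge b_l-b_m\wedge b_n)$. Writing $z=ae_1$ with $a\in\HH$, the vertical $1$-form is $\xi=\xi_0+\xi_1i+\xi_2j+\xi_3k:=da-a\rho$. Therefore
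\begin{equation}\label{eq:dz}
dz=\xi\,e_1+\tfrac12a\bar b\,e_2.
\end{equation}

\subsection{The $\Spin(7)$-structures}
The Bryant--Salamon form $\Phi_c$ is obtained from $\Phi_{\R^8}$ by the substitution
\[
da_m\mapsto2(c+r^2)^{-1/5}\xi_m,\qquad dx_m\mapsto\sqrt5\,(c+r^2)^{3/10}b_m.
\]
It is defined on $M$ for $c>0$, and on the cone $M_0$ for $c=0$. By \cite[Section 4]{BS89} it is closed, and it is invariant under $\Sp(2)\times\Sp(1)$, where $\Sp(2)$ acts on $\HH^2$ by matrices and $\Sp(1)$ by left scalars. Up to a common positive factor, the forms $\zeta_m$ become
\begin{equation}\label{eq:zeta}
\xi_m+\I\frac\mu2\,b_m,\qquad\text{where }\mu:=\sqrt{5(c+r^2)}.
\end{equation}
The zero section is visibly Cayley. So are the fibres of $M\to S^4$, which we call \emph{vertical}; they form the fibration invariant under the left scalars.

\subsection{The $\SU(2)$ actions}
We let $q\in G:=\Sp(1)\cong\SU(2)$ act through $\Sp(2)$ in one of two ways:
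\[
\text{(A)}\quad(z_1,z_2)\mapsto(z_1\bar q,z_2\bar q),\qquad\qquad\text{(B)}\quad(z_1,z_2)\mapsto(z_1\bar q,z_2).
\]
By \eqref{eq:S4}, action (A) covers conjugation by $q$ on $\HH\subset\R^5$, so it is the lift of $\SO(3)\times\Id_2$. Action (B) covers left multiplication by $q$, so it is the lift of $\Sp(1)\times\Id_1$. Exchanging $z_1$ and $z_2$ turns (B) into the lift of right multiplication by $\bar q$, which therefore needs no separate treatment.

\subsection{The Cayley condition}
Consider the open quadrant
\[
Q:=\{(x,iy):x,y>0\}\subset\HH^2,\qquad x=r\cos\theta,\quad y=r\sin\theta.
\]

\begin{proposition}\label{prop:cayley}
Let $\gamma$ be a regular curve in $Q$. Then $G\cdot\gamma$ is an immersed $4$-fold. It is Cayley if and only if $\Im(w_0w_1w_2w_3)=0$, where $w_0=\dot r+\I\mu\dot\theta$ and
\begin{align*}
&w_1=r,\qquad w_2=w_3=r\cos2\theta+\I\mu\sin2\theta&&\text{for action \textup{(A)}},\\
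&w_1=w_2=w_3=\cos\theta\,(r\cos\theta+\I\mu\sin\theta)&&\text{for action \textup{(B)}}.
\end{align*}
\end{proposition}
\begin{proof}
By invariance, it is enough to work at the points of $\gamma$. Write $C=\cos\theta$ and $S=\sin\theta$, and take $e_1=(C,iS)$, $e_2=(-S,iC)$ and $a=r$. For a tangent vector $(X_1,X_2)\in\HH^2$, equation \eqref{eq:dz} gives
\[
\xi=CX_1-SX_2i,\qquad\tfrac r2\,\bar b=-SX_1-CX_2i.
\]
The tangent space of $G\cdot\gamma$ is spanned by $\dot\gamma=\dot re_1+r\dot\theta e_2$ and by three vectors tangent to the orbit, one for each $u\in\{i,j,k\}$. We find:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
&\text{vector}&\xi&b\\ \hline
\text{curve}&\dot\gamma&\dot r&2\dot\theta\\ \hline
\text{(A)}&(rCu,\ rSiu)&r(C^2u-S^2iui)&2SC(u+iui)\\ \hline
\text{(B)}&(rCu,\ 0)&rC^2u&2SCu\\ \hline
\end{array}
\]
Now $iui=-u$ for $u=i$, and $iui=u$ for $u=j,k$. So, on the four vectors, both $\xi$ and $b$ are real multiples of $1,i,j,k$ respectively. By \eqref{eq:zeta}, Lemma~\ref{lem:phase} applies with the stated $w_m$.
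\end{proof}

\begin{remark}\label{rmk:AC}
The proof also shows that the induced metric on $G\cdot\gamma$ is
\[
4(c+r^2)^{-2/5}\Big(dr^2+\mu^2d\theta^2+\sum_{m=1}^3|w_m|^2\sigma_m^2\Big),
\]
where $\sigma_1,\sigma_2,\sigma_3$ is the left-invariant coframe of $G$ dual to $i,j,k$. Suppose that $r\to\infty$ and $\theta\to\theta_\infty$ at an end of $\gamma$. Suppose also that $r\,d\theta/dr=f(\theta,c/r^2)$ there, where $f$ is smooth and satisfies $f=0$ and $\partial_\theta f=-\lambda<0$ at $(\theta_\infty,0)$. Gronwall's inequality gives $\theta-\theta_\infty=O(r^{-\delta})$ for $0<\delta<\min(\lambda,2)$, and differentiating the equation gives the same bound for all the $r\partial_r$-derivatives. Hence the end is asymptotically conical, with cone
\[
d\varrho^2+\frac9{25}\varrho^2\sum_{m=1}^3l_m\sigma_m^2,\qquad\varrho=\frac{10}3r^{3/5},\qquad l_m=\lim\frac{|w_m|^2}{r^2}.
\]
A vertical fibre has the metric above with $\theta\equiv0$, so that $l_1=l_2=l_3=1$.
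\end{remark}

\section{The Cayley fibration for the lift of $\SO(3)\times\Id_2$}\label{sec:A}

\subsection{The $\SU(2)$ action}
Action (A) is free on $M_0$. The Hopf map
\[
\bv=\big(|z_1|^2-|z_2|^2,\ 2\Re(z_2\bar z_1)\big)\in\R^2,\qquad\bm=2\Im(z_2\bar z_1)\in\R^3
\]
identifies $M_0/G$ with $\R^5\setminus\{0\}$. The group $Z=\SO(2)\times\Sp(1)$ of real rotation matrices and left scalars commutes with $G$. Its first factor rotates $\bv$ and fixes $\bm$, while its second factor fixes $\bv$ and acts on $\bm$ through $\SO(3)$. On $Q$, setting $\alpha:=\pi/2-2\theta$, we have
\[
\bv=(r^2\sin\alpha,0),\qquad\bm=(r^2\cos\alpha)\,i=2xy\,i.
\]
Thus $G\times Z$ moves every point of the dense open set $M':=\{\bm\neq0\}$ into the sector $0\leq\alpha<\pi/2$ of $Q$. The rest of $M_0$ consists of the vertical fibres over the circle $\R\PP^1\subset\HH\PP^1$. These are $G$-invariant, and there is one for each direction of $\bv$.

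\subsection{The Cayley fibration}
Let $\Lambda:=\mu^2/r^2=5(1+c/r^2)$. The condition of Proposition~\ref{prop:cayley} reads
\begin{equation}\label{eq:A}
4\sin\alpha\cos\alpha\,\frac{\dot r}r=(\sin^2\alpha-\Lambda\cos^2\alpha)\,\dot\alpha.
\end{equation}

\subsection*{The parametrizing space}
Parametrize the solutions of \eqref{eq:A} so that $\dot\alpha=-2\sin\alpha\cos\alpha$ and $2\dot r/r=\Lambda\cos^2\alpha-\sin^2\alpha$. For $\tau:=\log|\bm|$, we obtain
\[
\dot\tau=\Lambda\cos^2\alpha+\sin^2\alpha\geq1,\qquad\dot\bv=(\dot\tau-2)\,\bv.
\]
With $\bn:=\bm/|\bm|$, we have $M'/G=\R\times\R^2\times S^2$. The $Z$-translates of the solutions of \eqref{eq:A} are thus the solutions of \eqref{eq:flow} for
\[
h=1-\frac2{\Lambda\cos^2\alpha+\sin^2\alpha}\in[-1,1].
\]
This function is smooth on $M'/G$, because $r^4=|\bv|^2+|\bm|^2$ and $\cos^2\alpha=|\bm|^2/r^4$. Lemma~\ref{lem:flow} gives a $Z$-equivariant locally trivial fibration $\pi:M'\to\R^2\times S^2$ with Cayley fibres.

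Let $N_\beta$ be the closure of $\pi^{-1}(\beta)$ in $M$, or in $M_0$ if $c=0$. Radial projection identifies $\R^2\times S^2\subset\R^5$ with $S^4\setminus S^1$, and we use the missing circle to label the vertical fibres over $\R\PP^1$. This defines a family parametrized by $\B=S^4$.

\subsection*{The solution curves}
Equation \eqref{eq:A} is linear in $r^2$. Multiplied by $r^2\sin^{3/2}\alpha\cos^{-1/2}\alpha$, it becomes $\dot F=0$, where
\begin{equation}\label{eq:F}
F:=2r^2\sin^{5/2}\alpha\cos^{1/2}\alpha+5cH(\alpha),\qquad H(\alpha):=\int_0^\alpha(\sin t\cos t)^{3/2}\,dt.
\end{equation}
So the solutions in the sector are the ray $\alpha=0$, on which $F=0$, and for each constant $F>0$ the graph
\begin{equation}\label{eq:graph}
r^2=\frac{F-5cH(\alpha)}{2\sin^{5/2}\alpha\cos^{1/2}\alpha},
\end{equation}
taken over the interval $(0,\alpha_0)\subset(0,\pi/2)$ where the numerator is positive. On each graph, $r\to\infty$ as $\alpha\to0$. Put $F_*:=5cH(\pi/2)$. If $F>F_*$, then $r\to\infty$ also as $\alpha\to\alpha_0=\pi/2$. In this case $\pi^{-1}(\beta)$ is already closed, and $N_\beta$ is a smooth $S^3\times\R$.

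\subsection*{The conical version}
If $c=0$, then $F_*=0$. Apart from the fibres just described, there remain those generated by the ray and the vertical ones, which are cones over a free orbit. So all the fibres are smooth, closed, disjoint copies of $S^3\times\R$, and they cover $M_0$. By Remark~\ref{rmk:fol}, they are the leaves of a foliation.

\subsection*{The smooth version}
Let $c>0$. Two cases remain.

\emph{Case $0\leq F<F_*$.} The curve reaches $r=0$ at the angle $\alpha_0\in[0,\pi/2)$ with $5cH(\alpha_0)=F$. Near this end, $\alpha$ is a smooth function of $r^2$. This is clear for the ray, and otherwise it holds because \eqref{eq:graph} has a simple zero at $\alpha_0$. Hence $(\cos\theta,i\sin\theta)=e(r^2)$ for a smooth $\C^2$-valued function $e$. For $q\in G$ and small $a\in\C$, consider the smooth map
\[
(a,q)\longmapsto\big(\HH\,e(|a|^2)\bar q,\ a\,e(|a|^2)\bar q\big)\in M.
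\]
Since $e$ commutes with $\C$, the map is invariant under $(a,q)\mapsto(au,qu)$ for $u\in\U(1)$. So it descends to a disc bundle in $(\C\times S^3)/\U(1)=\OO$, and its image is the part of $N_\beta$ where $r$ is small. It embeds the sphere $\{a=0\}$ in the zero section of $M$, as $\eta=qi\bar q\tan\theta$ in the chart \eqref{eq:chart}. Along this sphere its derivative in $a$ is $\dot a\mapsto\dot a\,e(0)\bar q$, which is injective and vertical. It is therefore an embedding of a small disc bundle. The rest of $N_\beta$ is a collar $S^3\times[0,\infty)$, so $N_\beta$ is a smooth $\OO$.

\emph{Case $F=F_*$.} In terms of $\theta$, the graph \eqref{eq:graph} is
\[
r^2=\frac{5c\,H(2\theta)}{2\cos^{5/2}2\theta\,\sin^{1/2}2\theta}=4c\,\theta^2+O(\theta^4),
\]
and this is a convergent power series in $\theta^2$ near $\theta=0$. Since $x=r\cos\theta$, we can invert to get $\tan\theta=x\,\phi(x^2)$, with $\phi$ smooth and $\phi(0)=1/(2\sqrt c)$. In the chart \eqref{eq:chart}, the fibre is given near $o$ by
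\begin{equation}\label{eq:LO}
(z_1,\eta)=x\,\big(\bar q,\ \phi(x^2)\,qi\bar q\big),\qquad x\in[0,\epsilon),\quad q\in G.
\end{equation}
One end of $S^3\times\R$ is closed up by a point, so the fibre is homeomorphic to $\R^4$. The metric at $o$ is $4c^{-2/5}(|dz_1|^2+5c|d\eta|^2)$. In orthonormal coordinates, the tangent cone of \eqref{eq:LO} is therefore the graph of
\[
z_1\longmapsto\frac{\sqrt5}2\,\frac{\bar z_1iz_1}{|z_1|}.
\]
This is the Lawson--Osserman cone \cite{LO77}. It is not a plane, so $o$ is a singular point. As \eqref{eq:LO} is $x$ times a smooth map, the induced metric has coefficients in the coframe $dx,x\sigma_1,x\sigma_2,x\sigma_3$ that are smooth up to $x=0$. Their values at $x=0$ give the metric of the tangent cone, so the singularity is conical, with $\nu=1$. The fibres with $F=F_*$ form the $Z$-orbit of one point $(\bv,\bn)\in\R^2\times S^2$ with $\bv\neq0$, which is an $S^1\times S^2$.

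Finally, as $F$ runs over $[0,F_*]$, the angle $\alpha_0$ runs over $[0,\pi/2]$. So the $(G\times Z)$-translates of the endpoints fill the zero section, and each point of it lies on some $N_{(\bv,\bn)}$. The left scalars fix that point and act transitively on $\bn$. Hence it lies on $N_{(\bv,\bn)}$ for every $\bn\in S^2$.

\subsection*{The main theorems}
We have proved the two main theorems of \cite[Section 5]{Tri21}.

\begin{theorem}[Generic case]\label{thm:Ag}
For $c>0$, the manifold $(M,\Phi_c)$ has a Cayley fibration over $\B\cong S^4$ whose fibres are invariant under the lift of $\SO(3)\times\Id_2$. Their topological types are $S^3\times\R$, $\OO$ and $\R^4$. The singular fibres are exactly the non-vertical copies of $\R^4$. Each has one singular point, which is conical, and they are parametrized by $\B\setminus\B^\circ\cong S^2\times S^1$. Every point of the zero section lies on infinitely many fibres.
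\end{theorem}

\begin{theorem}[Conical case]\label{thm:Ac}
The cone $(M_0,\Phi_0)$ has a Cayley fibration over $\B\cong S^4$ whose fibres are invariant under the lift of $\SO(3)\times\Id_2$. They are smooth, pairwise disjoint copies of $S^3\times\R$, and they are the leaves of a smooth foliation of $M_0$.
\end{theorem}

\begin{remark}\label{rmk:A}
Our set $M'$ misses the vertical fibres, and some such omission is forced. Indeed, for $c\geq0$, the function \eqref{eq:F} equals $F_*$ both on a solution curve in $Q$ and on the ray $\alpha=\pi/2$, and it takes larger values arbitrarily near each point of either. As $F$ decreases to $F_*$, the fibres thus accumulate at every point of two distinct fibres. So no continuous map to a Hausdorff space, defined on an open set that meets all the $N_\beta$, has them as its level sets. In particular, $\pi$ does not extend continuously to $M_0$. By Remark~\ref{rmk:fol}, there are no other invariant Cayley submanifolds to choose from.
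\end{remark}

\subsection*{Asymptotic geometry}
By \eqref{eq:A}, Remark~\ref{rmk:AC} applies with $\lambda=4/5$ where $\alpha\to0$, and with $\lambda=4$ where $\alpha\to\pi/2$. So every end with $r\to\infty$ is asymptotically conical, and $(l_1,l_2,l_3)$ is $(1,5,5)$ or $(1,1,1)$, respectively.

\section{The Cayley fibration for the lift of $\Sp(1)\times\Id_1$}\label{sec:B}

\subsection{The $\SU(2)$ action}
Action (B) is free where $z_1\neq0$. We now let $M':=\{z_1\neq0,\ z_2\neq0\}$, and put $x=|z_1|$, $y=|z_2|$ and $\tau:=\log(xy)$. Then $(\tau,z_2)$ identifies $M'/G$ with $\R\times(\HH\setminus\{0\})$. The group $Z\subset\Sp(2)$ of right multiplications on $z_2$ commutes with $G$, and $G\times Z$ moves every point of $M'$ to the point $(x,iy)\in Q$. The complement of $M'$ in $M$ is the union of the zero section, the vertical fibre through $o$, and $E:=\{z_1=0,\ z_2\neq0\}$.

\subsection{The Cayley fibration}
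We use the variables
\[
s:=r^2,\qquad p:=\sin^2\theta,\qquad K:=5cp/s,
\]
so that $x^2=(1-p)s$, $y^2=ps$ and $\mu^2\sin^2\theta=(5p+K)s$. Then
\[
(r\cos\theta+\I\mu\sin\theta)^3=s\,\big[r\cos\theta\,(1-16p-3K)+\I\mu\sin\theta\,(3-8p-K)\big],
\]
and the condition of Proposition~\ref{prop:cayley} reads
\[
(3-8p-K)\,\frac{\dot s}s=(16p+3K-1)\,\frac{\dot p}p.
\]
The two brackets have positive sum, so they never vanish together. Up to reparametrization, the solutions are therefore the trajectories of
\begin{equation}\label{eq:B}
\dot p=p\,(3-8p-K),\qquad\dot s=s\,(16p+3K-1).
\end{equation}
Along them, $(p,K)$ satisfies the Lotka--Volterra system
\begin{equation}\label{eq:LV}
\dot p=p\,(3-8p-K),\qquad\dot K=4K\,(1-6p-K),
\end{equation}
whose equilibria with $p,K\geq0$ are $(0,0)$, $(3/8,0)$ and $(0,1)$. The cone corresponds to $K\equiv0$, while for $c>0$ the pair $(p,K)$ is a system of coordinates on $Q$.

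\subsection*{The parametrizing space}
From \eqref{eq:B} and $\dot p\leq3p(1-p)$, we get
\[
\frac{\dot y}y=1+4p+K\geq1,\qquad\frac{2\dot x}x=\frac{\dot s}s-\frac{\dot p}{1-p}\geq13p+3K-1\geq-1.
\]
Hence $\dot\tau\geq\dot y/(2y)>0$, and $h:=\dot y/(y\dot\tau)$ is a smooth function of $(x,y)$ with values in $(0,2]$. The $Z$-translates of the trajectories are the solutions of $dz_2/d\tau=hz_2$. Lemma~\ref{lem:flow}, with $L$ a point, gives a locally trivial fibration $\pi:M'\to\HH\setminus\{0\}$ with Cayley fibres. The fibre $\pi^{-1}(\beta)$ consists of the points for which $z_2/|z_2|=\beta/|\beta|$ and $(x,y)$ lies on the trajectory through $(1/|\beta|,|\beta|)$.

Let $N_\beta$ be the closure of $\pi^{-1}(\beta)$ in $M$, or in $M_0$ if $c=0$. Let $N_0$ be the vertical fibre over the south pole and, if $c>0$, let $N_\infty$ be the zero section. This defines a family parametrized by $\B=\HH\cup\{\infty\}=S^4$ if $c>0$, and by $\B=\HH=\R^4$ if $c=0$.

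\subsection*{The solution curves}
On each trajectory, $xy$ increases from $0$ to $\infty$. In particular $r\to\infty$ at the forward end, and only the backward end can contribute to the closure.

\begin{proposition}\label{prop:ends}
There is a $\beta_*>0$ such that the trajectory of $N_\beta$ behaves as follows at its backward end.
\begin{enumerate}
\item If $0<|\beta|<\beta_*$, then $p\to0$ and $s\to\infty$.
\item If $|\beta|>\beta_*$, then $(p,s)\to(1,s_0)$ for some $s_0\in(0,\infty)$.
\item If $|\beta|=\beta_*$ and $c=0$, the trajectory is the ray $p=3/8$. If $|\beta|=\beta_*$ and $c>0$, then $p\to0$, and $K=\kappa(p)$ near the end, where $\kappa$ is smooth near $0$ and $\kappa(0)=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the disjoint regions $U_-:=\{6p+K<1\}$ and $U_+:=\{8p+K>3\}$. We have $\dot p>0$ and $\dot K\geq0$ in $U_-$, while $\dot p<0$ and $\dot K\leq0$ in $U_+$. So both regions are preserved by the backward flow. Outside $U_+$ we have $p\leq3/8$, and $\dot p/p$ and $\dot s/s$ are bounded. So a trajectory that stays outside $U_+$ in backward time exists for all negative times.

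Suppose that the trajectory meets $U_-$. In backward time $(p,K)$ is monotone, so it converges to an equilibrium with $6p+K<1$, that is, to $(0,0)$. Then $\dot s/s\to-1$, and $s\to\infty$.

Suppose that it meets $U_+$. In backward time both $p$ and $D:=8p+K-3>0$ increase, so
\[
\left|\frac{d\log s}{d\log p}\right|=\frac{16p+3K-1}D\leq3+\frac8D
\]
stays bounded. Since $\log p$ has a finite limit, so does $\log s$. Now $x^2y^2=p(1-p)s^2\to0$ forces $p\to1$.

Suppose that it meets neither region. Then $(p,K)$ is bounded and $\dot p\geq0\geq\dot K$, so in backward time it converges to $(3/8,0)$ or $(0,1)$. If $c=0$, the limit is $(3/8,0)$, and $p\equiv3/8$ because $p$ is nondecreasing and at most $3/8$. If $c>0$, the limit has $K>0$, so it is $(0,1)$. This point is a saddle of \eqref{eq:LV} with eigenvalues $2$ and $-4$, and its stable direction is the $K$-axis. By the unstable manifold theorem \cite[Section 9.2]{Tes12}, the trajectories issuing from a hyperbolic saddle are the two halves of a smooth curve tangent to the unstable direction. Here this curve is locally a graph $K=\kappa(p)$, and one half has $p>0$. Conversely, this half and the ray $p=3/8$ avoid $U_\pm$, by the two previous paragraphs. So, for each $c\geq0$, exactly one value $\beta_*$ of $|\beta|$ gives a trajectory that meets neither region.

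Meeting $U_-$ and meeting $U_+$ are mutually exclusive open conditions on $|\beta|$. At the point $(x,y)=(1/|\beta|,|\beta|)$, the pair $(p,K)$ tends to $(0,0)$ as $|\beta|\to0$, and to $(1,0)$ as $|\beta|\to\infty$. By connectedness, the first condition holds on $(0,\beta_*)$ and the second on $(\beta_*,\infty)$.
\end{proof}

\subsection*{The smoothness of the fibres}
If $0<|\beta|<\beta_*$, or if $|\beta|=\beta_*$ and $c=0$, then $\pi^{-1}(\beta)$ is already closed, and $N_\beta$ is a smooth $S^3\times\R$. In the two remaining cases the closure adds one point. We show that near this point $N_\beta$ is a smooth graph over an invariant ball. As the rest is a collar, $N_\beta$ is then a smooth $\R^4$.

\emph{Case $|\beta|>\beta_*$.} The system \eqref{eq:B} is smooth across the line $\{p=1,\ s>0\}$, and transverse to it, since $\dot p=-5-K$ there. Hence each $s_0>0$ occurs for exactly one trajectory, and near this line $s_0$ is a smooth function of $(p,s)$. As $p$ and $s$ are smooth on $M_0$, the map
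\[
z\longmapsto\sqrt{s_0(p,s)}\;z_2/|z_2|
\]
is smooth near $E$. On $E$ it is $(0,z_2)\mapsto z_2$, so near $E$ it is a submersion whose level sets are graphs over $z_1$. These level sets are the $N_\beta$ with $|\beta|>\beta_*$. Thus these fibres are smooth, and they foliate a neighbourhood of $E$.

\emph{Case $|\beta|=\beta_*$ and $c>0$.} In the chart \eqref{eq:chart} we have $|\eta|=y/x$, so $p=|\eta|^2/(1+|\eta|^2)$. Near the end,
\[
x^2=(1-p)s=\frac{5c\,p(1-p)}{\kappa(p)},\qquad\text{that is,}\qquad x=\frac{|\eta|}{1+|\eta|^2}\sqrt{\frac{5c}{\kappa(p)}}.
\]
Since $z_2=x|\eta|\,\beta/|\beta|$ and $z_1=z_2\eta^{-1}$, the fibre is given near $o$ by the smooth graph
\[
z_1=\frac1{1+|\eta|^2}\sqrt{\frac{5c}{\kappa(p)}}\ \frac\beta{|\beta|}\,\bar\eta.
\]

It follows that every point of $M_0$ lies on exactly one fibre. The fibres foliate $M_0$: near $E$ we have just seen this, and elsewhere it follows from Remark~\ref{rmk:fol}. If $c>0$, the only fibres meeting $N_\infty$ are $N_0$ and those with $|\beta|=\beta_*$, and they meet it only at $o$. The fibre $N_0$ is an $\R^4$ if $c>0$, and an $S^3\times\R$ if $c=0$.

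\subsection*{The main theorems}
We have proved the two main theorems of \cite[Section 6]{Tri21}.

\begin{theorem}[Generic case]\label{thm:Bg}
For $c>0$, the manifold $(M,\Phi_c)$ has a Cayley fibration over $\B\cong S^4$ whose fibres are invariant under the lift of $\Sp(1)\times\Id_1$. They are all smooth, and their topological types are $S^3\times\R$, $\R^4$ and $S^4$. Distinct fibres meet only at the point $o$ of the zero section, and the fibres through $o$ are parametrized by $S^3\sqcup\{0,\infty\}$.
\end{theorem}

\begin{theorem}[Conical case]\label{thm:Bc}
The cone $(M_0,\Phi_0)$ has a Cayley fibration over $\B\cong\R^4$ whose fibres are invariant under the lift of $\Sp(1)\times\Id_1$. They are smooth, pairwise disjoint copies of $S^3\times\R$ and $\R^4$, and they are the leaves of a smooth foliation of $M_0$.
\end{theorem}

\begin{remark}\label{rmk:B}
As in Remark~\ref{rmk:A}, the foliation of $M_0$ is not given by a continuous map to $\B$. Fix $x_0>0$ and $\beta_1\in(0,\beta_*)$. Since $\dot y>0$, the function $|\pi|$ is injective, hence monotone, on each line $y=\text{constant}$ of $Q$. For small $y$, the trajectory of $\beta_*$ crosses this line at some $x<x_0$, and that of $\beta_1$ at some $x>x_0$. So $\pi(x_0,iy)\to i\beta_*$ as $y\to0$, although $(x_0,0)$ lies on $N_0$. A continuous map that is constant on the fibres thus takes the same value on $N_0$ and $N_{i\beta_*}$.
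\end{remark}

\subsection*{Asymptotic geometry}
In forward time, every trajectory leaves $U_-$, because $\dot p/p>1$ there. It then either stays in $U_+$ or eventually stays outside $U_-\cup U_+$. In both cases $(p,K)$ is eventually monotone, and the only possible limit is $(3/8,0)$. By \eqref{eq:B},
\[
r\,\frac{d\theta}{dr}=\tan\theta\;\frac{3-8p-K}{16p+3K-1}.
\]
So Remark~\ref{rmk:AC} applies with $\lambda=6/5$ at the forward ends, and with $\lambda=3$ at the backward ends of Proposition~\ref{prop:ends}(1). Here $l_m=(1-p)(1+4p)$, evaluated at $p=3/8$ or $p=0$. Every end with $r\to\infty$ is therefore asymptotic to a cone over a round $S^3$, of radius $3/4$ or $3/5$ respectively.

\end{document}
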